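\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Hopfield model with Gaussian patterns, solved by two tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the variational formula of Camilli, Contucci and Mingione for the Hopfield model with Gaussian patterns, at all loads and temperatures. We show that the underlying Ising--spherical spin glass, placed in hierarchical random fields, has a free energy that is jointly convex in the coupling and in the two Parisi paths, at every finite size. Then (i) the tangent plane at zero coupling gives one bound, and (ii) the tangent plane at full coupling gives the other, with an error controlled by one integration by parts. No Hamilton--Jacobi equation, adaptive interpolation, cavity computation or ultrametricity theorem is needed. The convexity of the one-body functionals, which earlier proofs take as an input, is a special case of the joint convexity.
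\end{abstract}

\maketitle

\paragraph{Introduction.}
Let $\xi$ be an $N\times M$ matrix of independent standard Gaussians, with columns $\xi^\mu$, and let $\alpha_N=M/N\to\alpha>0$. The Hopfield model \cite{Hop82,AGS87} with these patterns has pressure $p_N(\beta)=\frac1N\log Z_N(\beta)$, where
\begin{equation}\label{eq:Z}
Z_N(\beta)=2^{-N}\!\!\sum_{\sigma\in\{\pm1\}^N}\!\!\exp\Big(\frac\beta{2N}\sum_{\mu=1}^M(\xi^\mu\cdot\sigma)^2\Big).
\end{equation}
Camilli, Contucci and Mingione \cite{CCM1} stated a formula for its limit. They reduced the problem to a bipartite model of Ising and spherical spins, whose covariance is a non-convex function of the overlaps, and outlined a solution by Hamilton--Jacobi and cavity methods. Ali \emph{et al.}\ \cite{Ali26} gave a complete Hamilton--Jacobi proof in the course of solving the model with binary patterns. Other representations of the limit are in \cite{BD26,OAI26}.

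The simplest proof we know of is the adaptive interpolation of \cite{CCM2}. It steers the interpolation by a differential equation, with a different velocity for each bound. It controls the remainder along the whole trajectory by a concentration theorem in the line of \cite{AL26,Ho26b,BM26}. Finally, it imports the convexity of the Ising and spherical one-body functionals, which are theorems in their own right \cite{CIM26,Ho26a,CM26}. Its authors point out that in Bayes-optimal inference, where the pressure is jointly convex in the parameters, two tangent inequalities and concentration at one endpoint are enough. They adopt the adaptive path for lack of such a convexity in spin glasses.

In this Letter we show that the joint convexity does hold, and we carry out the shorter argument. For Ising systems with quenched Gaussian couplings, concavity of the pressure in the variances is a theorem of Pei \cite{Pei}; see \cite{LR26,EA26} for proofs, and \cite{1D26} for a version with an auxiliary field of fixed variance. We extend it to spherical spins and to all the variances of a hierarchy of any depth. We also replace the concentration theorem by a direct computation.

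\paragraph{The result.}
A \emph{path} is a bounded nondecreasing map $[0,1)\to[0,\infty)$, and $\int xy$ stands for $\int_0^1x(u)y(u)\,du$. For $k\ge2$ put $m_j=j/k$. Let $\cP_k$ be the cone of \emph{step paths} $a$ equal to a constant $a_j$ on each $[m_{j-1},m_j)$, $1\le j\le k$, and set $a_0=0$.

Let $X$ be a function of independent standard Gaussian variables, each assigned a level in $\{1,\dots,k\}$, and let $\E_j$ integrate out level $j$. The Parisi recursion is $X_k=X$ and
\begin{equation}\label{eq:rec}
X_j=\frac1{m_j}\log\E_{j+1}e^{m_jX_{j+1}},\qquad \cR[X]=\E X_1 .
\end{equation}
The functional $\cR$ is monotone, and it is additive over functions of disjoint sets of variables. With $z_j$ of level $j$, put
\begin{equation*}
h^a=\sum_{j=1}^k\sqrt{2(a_j-a_{j-1})}\,z_j,\quad J(b)=\frac{b-1-\log b}2 .
\end{equation*}
The Parisi and Crisanti--Sommers one-body functionals are
\begin{align}
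\psi_\I(a)&=a_k-\cR[\log\cosh h^a],\label{eq:psiI}\\
\psi_\Sp(c)&=c_k-\inf_{b>0}\big\{\cR[(h^c)^2/2b]+J(b)\big\};\label{eq:psiS}
\end{align}
the second is written out in \eqref{eq:CS}. Refining the grid does not change them. Their conjugates are
\begin{equation*}
\psi_\bullet^*(x)=\sup_a\Big\{\int xa-\psi_\bullet(a)\Big\},\qquad\bullet\in\{\I,\Sp\},
\end{equation*}
with $a$ running over all step paths. Both functionals turn out to be $1$-Lipschitz in $L^1$. They therefore extend to all paths, and the extension does not change the conjugates. For $\gamma\ge0$ define
\begin{equation}\label{eq:G}
G(\gamma)=\sup_{x,y\le1}\Big\{\frac{\alpha\gamma}2\int xy-\psi_\I^*(x)-\alpha\psi_\Sp^*(y)\Big\},
\end{equation}
where $x,y$ are paths, and set
\begin{equation*}
\varphi_\alpha(\gamma)=\frac{\alpha\gamma}2-G(\gamma),\quad I_\alpha(s)=\frac\alpha2(s^2-1-\log s^2).
\end{equation*}
The substitution $p=(x,\alpha y)/(1+\alpha)$ shows that $G(\gamma)=(1+\alpha)f\big((1+\alpha)\gamma/2\big)$, where $f$ is the Hopf formula of \cite{CCM1}.

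We prove the main theorem of \cite{CCM1}. \emph{For all $\alpha,\beta>0$, almost surely and in expectation,}
\begin{equation}\label{eq:main}
\lim_{N\to\infty}p_N(\beta)=\sup_{s>0}\big\{\varphi_\alpha(\beta s^2)-I_\alpha(s)\big\},
\end{equation}
\emph{and exactly one $s$ attains the supremum. Moreover, for every $\gamma\ge0$,}
\begin{gather}
\lim_{N\to\infty}\frac1N\E\log Z^{\rm mix}_N(\gamma)=\varphi_\alpha(\gamma),\label{eq:mix}\\
Z_N^{\rm mix}(\gamma)=\int e^{\sqrt{\gamma/N}\,\sigma\cdot\xi\tau}\,d\sigma\,d\tau .\nonumber
\end{gather}
Here $d\sigma$ and $d\tau$ are the uniform probability measures on $\{\pm1\}^N$ and $\sqrt M\,\mathbb S^{M-1}$.

\paragraph{The mechanism.}
Laplace's method reduces \eqref{eq:main} to \eqref{eq:mix}. To prove \eqref{eq:mix} we add hierarchical fields to the mixed model and obtain a convex function of the coupling and the fields. Its derivative in the coupling involves the mean product of the two overlaps. Wherever this mean factorizes, the tangent plane has the form of the functional in \eqref{eq:G}. The factorization is exact at zero coupling. At full coupling it holds approximately, once a weak field with many levels acts on the Ising spins. These two tangent planes give the two bounds.

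The main outside tool is Pr\'ekopa's theorem \cite{Pre73}: if $w(\eps,g)$ is log-concave on $\R\times\R^d$, then $\int w(\eps,g)\,dg$ is log-concave in $\eps$. We also use elementary properties of Poisson processes, recalled where needed, and two standard Gaussian bounds \cite{DS01}. A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$. The operator norm $\|\xi\|$ exceeds $\sqrt N+\sqrt M+t$ with probability at most $e^{-t^2/2}$.

\paragraph{The radius.}
Assume \eqref{eq:mix}. We deduce the rest of the theorem by the radial decomposition of \cite{GT15,CCM1}. Linearize the squares in \eqref{eq:Z} with a standard Gaussian vector of $\R^M$, and write this vector as $s\tau$. With $\Lambda_N(s)=\frac1N\log Z_N^{\rm mix}(\beta s^2)$ we get
\begin{equation}\label{eq:polar}
Z_N(\beta)=C_M\int_0^\infty e^{N\Lambda_N(s)}s^{M-1}e^{-M(s^2-1)/2}\,ds,
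\end{equation}
where $\log C_M=o(M)$ by Stirling's formula.

As a function of $\xi$, $\Lambda_N(s)$ is Lipschitz with constant $s\sqrt{\beta M}/N$. By \eqref{eq:mix} and Borel--Cantelli, almost surely $\Lambda_N(s)\to\varphi_\alpha(\beta s^2)$ at all rational $s$. As a function of $s$, it vanishes at $0$ and is Lipschitz with constant $\sqrt{\beta M}\|\xi\|/N$, which is bounded in $N$ almost surely and in mean. Hence the convergence is locally uniform, and $\Lambda_N(s)\le Cs$. By the last bound, the exponential rate of the part of \eqref{eq:polar} outside $[1/A,A]$ tends to $-\infty$ as $A\to\infty$. Laplace's method now gives \eqref{eq:main} almost surely. Since $0\le p_N\le\beta\|\xi\|^2/2N$ is bounded in $L^2$, the expectations converge too.

The function $G$ is convex by \eqref{eq:G}, so the expression in \eqref{eq:main} is strictly concave in $s^2$. It is at most $Cs-I_\alpha(s)$, which tends to $-\infty$ at $0$ and at $\infty$. It therefore has exactly one maximizer.

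\paragraph{The mixed model.}
For $a,c\in\cP_k$, let $h^a\in\R^N$ and $\tilde h^c\in\R^M$ be defined as above, now from independent standard Gaussian vectors $z_j\in\R^N$ and $\tilde z_j\in\R^M$ of level $j$. Assign $\xi$ to level $1$. Following Guerra \cite{Gue03} and Mourrat \cite{Mou21}, set
\begin{gather*}
\cH=\sqrt{\gamma/N}\,\sigma\cdot\xi\tau+h^a\cdot\sigma+\tilde h^c\cdot\tau,\\
X=\log\int e^{\cH}\,d\sigma\,d\tau,\\
F_N(\gamma,a,c)=\frac{\alpha_N\gamma}2+a_k+\alpha_Nc_k-\frac1N\cR[X].
\end{gather*}
The claim \eqref{eq:mix} says that $F_N(\gamma,0,0)$, which does not depend on $k$, tends to $G(\gamma)$. At zero coupling, additivity of $\cR$ gives
\begin{gather}
F_N(0,a,c)=\psi_\I(a)+\alpha_N\psi_M(c),\label{eq:init}\\
\psi_M(c)=c_k-\frac1M\cR\Big[\log\int e^{\tilde h^c\cdot\tau}d\tau\Big].\nonumber
\end{gather}
The classical limit $\psi_M(c)\to\psi_\Sp(c)$ \cite{Tal06} is reproved in the End Matter.

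To differentiate $F_N$, put $X_{k+1}=\cH$. Let $\Q$ be the joint law of the Gaussian variables and the spins whose density, with respect to their product law, is
\begin{equation}\label{eq:Q}
\prod_{j=1}^ke^{m_j(X_{j+1}-X_j)}=\exp\Big(\cH-\frac1k\sum_{j=1}^kX_j\Big).
\end{equation}
By \eqref{eq:rec}, the $j$th factor is the conditional density of level $j+1$ given the earlier levels, the spins counting as level $k+1$. We write $\Q[\cdot]$ for the mean, and $\Q_j$, $\Var_j$ for the mean and variance given levels $1,\dots,j$.

Perturb $\cH$ to $\cH+\eps V$, and let dots denote derivatives at $\eps=0$. Then \eqref{eq:rec} gives $\dot X_j=\Q_j\dot X_{j+1}$ and $\ddot X_j=\Q_j\ddot X_{j+1}+m_j\Var_j\dot X_{j+1}$. Since $m_j\ge1/k$, iteration and the law of total variance yield
\begin{equation}\label{eq:var}
\dot X_j=\Q_jV,\qquad \ddot X_j\ge\frac1k\Var_jV .
\end{equation}
A shift of the Gaussian variables of levels $\le j$ is such a perturbation, with $V$ a bounded function of the spins. Thus $X_j$ is convex in these variables, with bounded first and second derivatives. This justifies the integrations by parts below.

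Each term of $\cH$ has the form $\theta\,g\cdot v$. Here $\theta$ is an amplitude, $g$ is a Gaussian vector of some level $l$, and $v$ is $\sigma\otimes\tau$, $\sigma$ or $\tau$, so that $|v|$ is constant. Integrating by parts against \eqref{eq:Q},
\begin{equation}\label{eq:theta}
\partial_\theta\cR[X]=\Q[g\cdot v]=\theta\Big(|v|^2-\frac1k\sum_{j\ge l}\Q|\Q_jv|^2\Big).
\end{equation}
Let $\Q^{(j)}$ be the law of two samples of $\Q$ that share levels $1,\dots,j$ and are conditionally independent given them. Their overlaps are $R_\sigma=\sigma\cdot\sigma'/N$ and $R_\tau=\tau\cdot\tau'/M$. Define
\begin{align*}
x_j&=\Q^{(j)}[R_\sigma]=\Q|\Q_j\sigma|^2/N,\\
y_j&=\Q^{(j)}[R_\tau]=\Q|\Q_j\tau|^2/M,\\
\delta&=\frac1k\sum_{j=1}^k\big(\Q^{(j)}[R_\sigma R_\tau]-x_jy_j\big).
\end{align*}
Since $\Q_j\sigma$ and $\Q_j\tau$ are martingales, $x$ and $y$ belong to $\cP_k$, and they are at most $1$. The squared amplitudes are $\gamma/N$, $2(a_l-a_{l-1})$ and $2(c_l-c_{l-1})$, so \eqref{eq:theta} becomes
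\begin{equation}\label{eq:grad}
\begin{gathered}
\partial_{a_j}F_N=\frac{x_j}k,\qquad\partial_{c_j}F_N=\frac{\alpha_Ny_j}k,\\
\partial_\gamma F_N=\frac{\alpha_N}2\Big(\int xy+\delta\Big).
\end{gathered}
\end{equation}
These expressions remain continuous where amplitudes vanish, so $F_N$ is $C^1$ on the closed cone $[0,\infty)\times\cP_k^2$. They also show that $\psi_\I$ and $\psi_M$, and hence $\psi_\Sp$, are nonnegative and $1$-Lipschitz in $L^1$.

The proof rests on two facts, both established in the End Matter. First, \emph{$F_N$ is convex on $[0,\infty)\times\cP_k^2$}. By \eqref{eq:grad} this means that
\begin{align}
F_N(\gamma',a',c')\ge{}&F_N(\gamma,a,c)+\frac{\alpha_N}2(\gamma'-\gamma)\Big(\int xy+\delta\Big)\nonumber\\
&+\int x(a'-a)+\alpha_N\int y(c'-c),\label{eq:tan}
\end{align}
with $x,y,\delta$ evaluated at $(\gamma,a,c)$. Second, \emph{at the point $(\gamma,a^\circ,0)$ with $a^\circ_j=j/(2k^2)$,}
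\begin{equation}\label{eq:delta}
\delta^2\le\frac2k+\frac{10k^2}{\sqrt N}.
\end{equation}

\paragraph{The tangent plane at zero coupling.}
Fix $k$ and trial paths $\hat x,\hat y\le1$ with finite conjugates. Let $\hat x^k\in\cP_k$ be obtained by averaging $\hat x$ over each cell of the grid, and take $c=\gamma\hat x^k/2$. At a point $(0,a,c)$ the two species are independent under $\Q^{(j)}$. Hence $\delta=0$, and $x$ is the gradient of $\psi_\I$ at $a$. Since $\int yc=\frac\gamma2\int\hat xy$, Eqs.~\eqref{eq:init} and \eqref{eq:tan} give
\begin{align}
F_N(\gamma,0,0)\ge{}&\alpha_N\psi_M(c)+\psi_\I(a)-\int xa\nonumber\\
&-\frac{\alpha_N\gamma}2\int(\hat x-x)y.\label{eq:first}
\end{align}
For $\eps>0$ choose $a$ to maximize $\int\hat xa-\psi_\I(a)-\frac\eps2\int a^2$ over $\cP_k$. Comparison with $a=0$ gives $\frac\eps2\int a^2\le\psi_\I^*(\hat x)$. The directions $-a$ and $y$ are admissible at $a$, and the corresponding first-order conditions imply
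\begin{gather*}
\int xa\le\int\hat xa,\\
\int(\hat x-x)y\le\eps\int ay\le\sqrt{2\eps\,\psi_\I^*(\hat x)}.
\end{gather*}
Inserting these in \eqref{eq:first} and letting $\eps\to0$, we obtain at every finite size
\begin{equation}\label{eq:guerra}
F_N(\gamma,0,0)\ge\alpha_N\psi_M(\gamma\hat x^k/2)-\psi_\I^*(\hat x).
\end{equation}
Let $N\to\infty$ and use $\psi_\Sp(c)\ge\int c\hat y-\psi_\Sp^*(\hat y)$. Then let $k\to\infty$, so that $\hat x^k\to\hat x$ in $L^1$. The supremum over $\hat x,\hat y$ gives $\liminf F_N(\gamma,0,0)\ge G(\gamma)$.

\paragraph{The tangent plane at full coupling.}
Now evaluate $x,y,\delta$ at $(\gamma,a^\circ,0)$, and apply \eqref{eq:tan} between this point and an arbitrary $(0,a,c)$. By \eqref{eq:grad}, $F_N(\gamma,0,0)\le F_N(\gamma,a^\circ,0)$. Also $\int xa^\circ\le1/(2k)$. Hence, for all $a,c\in\cP_k$,
\begin{align}
&F_N(\gamma,0,0)\le\frac{\alpha_N\gamma}2\Big(\int xy+\delta\Big)+\frac1{2k}\nonumber\\
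&\quad-\Big[\int xa-\psi_\I(a)\Big]-\alpha_N\Big[\int yc-\psi_M(c)\Big].\label{eq:second}
\end{align}
Let $k$ be the largest factorial not exceeding $N^{1/6}$. Then $k\to\infty$, $\delta\to0$ by \eqref{eq:delta}, and any fixed step path lies in $\cP_k$ for large $N$.

Take a subsequence realizing $\limsup F_N(\gamma,0,0)$. By Helly's selection theorem we may assume that the monotone functions $x,y$ converge pointwise to paths $x^\infty,y^\infty\le1$. These limits do not depend on $a,c$. Pass to the limit in \eqref{eq:second} for fixed step paths $a,c$, and then optimize over them:
\begin{align*}
&\limsup F_N(\gamma,0,0)\\
&\quad\le\frac{\alpha\gamma}2\int x^\infty y^\infty-\psi_\I^*(x^\infty)-\alpha\psi_\Sp^*(y^\infty)\le G(\gamma).
\end{align*}
This proves \eqref{eq:mix}, and with it the theorem.

\paragraph{Discussion.}
Interpolation asks for a covariance that is convex in the overlaps, and the product $R_\sigma R_\tau$ is not. The argument above uses instead the convexity of the free energy in the covariance, which comes from symmetry alone. This one property replaces both the adaptive trajectory and the separate convexity theorems for $\psi_\I$ and $\psi_\Sp$, which follow from it at $\gamma=0$. The bound \eqref{eq:guerra} needs no overlap concentration. The opposite bound needs it for one species, at one point of the parameter space. The symmetry in question must exchange any two configurations, and a deterministic external field destroys it. External fields, and with them binary patterns, are treated in \cite{BM26,Ali26}. For the consequences of \eqref{eq:main} on the phase diagram we refer to \cite{CCM1}.

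\appendix

\section{Joint convexity}
We show that $\cR[X]$ is concave in $(\gamma,a,c)$. We write it as a limit of ordinary quenched pressures with log-concave disorder, and prove that each of these is concave.

\emph{(a) The recursion as a quenched pressure.}
This step is the usual Ruelle cascade representation \cite{Rue87,Pan13}. Let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$, and let $0<m<1$. The sum $S_m=\sum_i\Gamma_i^{-1/m}$ is a positive $m$-stable variable. It has finite moments of all orders in $(0,m)$, and an integrable logarithm. Let $A_i>0$ be i.i.d., independent of $\Gamma$, with $\E A_1^m<\infty$. The points $\Gamma_iA_i^{-m}$ form a Poisson process of rate $\E A_1^m$, so
\begin{equation}\label{eq:stable}
\sum_i\Gamma_i^{-1/m}A_i\overset{d}{=}(\E A_1^m)^{1/m}S_m .
\end{equation}

Consider the rooted tree with leaves $\mathbf i\in\mathbb N^{k-1}$. Give each node of depth $j-1$ an independent copy of the Gaussian variables of level $j$. If $j<k$, give its children the weights $\Gamma_i^{-1/m_j}$, using a fresh Poisson process. Let $w_{\mathbf i}$ be the product of the weights along the branch to $\mathbf i$, and let $\cH_{\mathbf i}$ be $\cH$ built from the variables on that branch. For $1\le n\le\infty$ set
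\begin{equation*}
\Phi_n=\E\log\sum_{\mathbf i\in\{1,\dots,n\}^{k-1}}w_{\mathbf i}\int e^{\cH_{\mathbf i}}\,d\sigma\,d\tau .
\end{equation*}
For $n=\infty$, apply \eqref{eq:stable} from the leaves to the root. Given the Gaussian variables on the branch to a node of depth $j-1<k-1$, the weighted sum over its subtree has the law of $\kappa_je^{X_j}S_{m_j}$. Here $\kappa_{k-1}=1$ and $\kappa_j=\kappa_{j+1}(\E S_{m_{j+1}}^{m_j})^{1/m_j}$, which is finite because $m_j<m_{j+1}$. Thus $\Phi_\infty-\cR[X]$ is a constant depending only on $k$. By monotone convergence $\Phi_n\uparrow\Phi_\infty$. It is therefore enough to prove that $\Phi_n$ is concave for finite $n$.

\emph{(b) Log-concavity and symmetry.}
Fix $n<\infty$, and at each node distribute the $n$ weights among the $n$ children in uniformly random order. This does not change $\Phi_n$, since the subtrees are i.i.d. After reordering, $(\Gamma_1,\dots,\Gamma_n)$ has density $e^{-\max_i\Gamma_i}/n!$. The variables $t_i=\log\Gamma_i$ then have density
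\begin{equation*}
\frac1{n!}\exp\Big(\sum_it_i-e^{\max_it_i}\Big),
\end{equation*}
which is symmetric and log-concave. Write $\omega=(\sigma,\tau,\mathbf i)$, let $d\omega$ be $d\sigma\,d\tau$ times counting measure, and put
\begin{equation*}
U(\omega)=\cH_{\mathbf i}(\sigma,\tau)+\log w_{\mathbf i}.
\end{equation*}
Then $\Phi_n=\E\log\int e^Ud\omega$. The function $U(\omega)$ is linear in the disorder, which consists of the Gaussian variables and the $t_i$ and has a log-concave density.

If the branches to $\mathbf i$ and $\mathbf i'$ share $j$ nodes, root included, the covariance of the Gaussian part of $U$ at $\omega,\omega'$ is
\begin{equation}\label{eq:cov}
\gamma MR_\sigma R_\tau+2Na_jR_\sigma+2Mc_jR_\tau .
\end{equation}
This is linear in $(\gamma,a,c)$. Fix a line segment in the interior of the parameter cone, and let $2K(\omega,\omega')$ be the derivative of \eqref{eq:cov} along it.

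Any two configurations $\omega^1,\omega^2$ are exchanged by an involution $T$ that preserves $d\omega$, the kernel $K$ and the law of $U$. Indeed, let $T$ flip the Ising spins at the sites where $\sigma^1$ and $\sigma^2$ differ. Let it act on $\tau$ by the reflection exchanging $\tau^1$ and $\tau^2$, or by the identity if they coincide. Finally, let it swap the values $i^1_l$ and $i^2_l$ in the $l$th coordinate of $\mathbf i$, for every $l$. The first two maps preserve overlaps, and the third is an automorphism of the tree, so $T$ has the stated properties.

\emph{(c) The second derivative.}
Let $\la\cdot\ra$ be the Gibbs average for $U$ over independent replicas $\omega^1,\omega^2,\dots$, and put $K_{ll'}=K(\omega^l,\omega^{l'})$. The diagonal value $K_{11}$ is constant. Gaussian integration by parts along the segment gives $\Phi_n'=K_{11}-\E\la K_{12}\ra$, and then
\begin{equation}\label{eq:AC}
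\Phi_n''=-2\,\E\la K_{12}^2-4K_{12}K_{13}+3K_{12}K_{34}\ra .
\end{equation}
This is the polynomial of Aizenman and Contucci \cite{AC98}. To find its sign, fix $\omega^1,\omega^2$ and define
\begin{gather*}
D(\omega)=K(\omega^1,\omega)-K(\omega^2,\omega),\\
W(\eps)=\E\,\frac{e^{U(\omega^1)+U(\omega^2)}}{\big(\int e^{U+\eps D}d\omega\big)^2}.
\end{gather*}
The function $W$ is finite and smooth, because $D$ is bounded and $\int e^Ud\omega\ge w_{\mathbf i}$ for every $\mathbf i$, by Jensen's inequality.

The fraction is jointly log-concave in $\eps$ and the disorder, so $W$ is log-concave by Pr\'ekopa's theorem. Since $D\circ T=-D$, replacing $U$ by $U\circ T$ shows that $W$ is even. Hence $W$ is maximal at $0$, and
\begin{equation*}
0\ge W''(0)=\E\,\frac{e^{U(\omega^1)+U(\omega^2)}}{\big(\int e^Ud\omega\big)^2}\big(6\la D\ra^2-2\la D^2\ra\big).
\end{equation*}
Integrate over $\omega^1,\omega^2$ and relabel the replicas:
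\begin{align*}
0&\ge\E\big\la6(K_{13}-K_{23})(K_{14}-K_{24})-2(K_{13}-K_{23})^2\big\ra\\
&=\E\la-4K_{12}^2+16K_{12}K_{13}-12K_{12}K_{34}\ra=2\Phi_n''.
\end{align*}
Thus $\Phi_n$ is concave in the interior of the cone, and on the closed cone by continuity. This proves \eqref{eq:tan}.

\section{The overlap computation}
We prove \eqref{eq:delta}. At $(\gamma,a^\circ,0)$ the Ising field is $\frac1k\sum_lz_l$, and $X_j$ depends on $z_1,\dots,z_j$ only through $\frac1k\sum_{l\le j}z_l$. Let $\nabla$ be the gradient in this partial sum, and let $C_j$ be the covariance matrix of $\sigma$ under $\Q_j$. By \eqref{eq:var}, $\nabla X_j=\Q_j\sigma$ and $\nabla^2X_j\succeq C_j/k$. Put
\begin{equation*}
Y_j=\frac{\sigma\cdot\Q_j\sigma}N,\qquad\chi_j=\frac k{N^2}\,\Q[\sigma\cdot\nabla^2X_j\,\sigma].
\end{equation*}
Then $|Y_j|\le1$ and $\Q[Y_j]=x_j$. Variances and covariances refer to $\Q$, except that $\Var^{(j)}$ refers to $\Q^{(j)}$. We show that consecutive $Y_j$ are nearly uncorrelated and, for most $j$, nearly equal. This forces their variances to be small.

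\emph{(a) The field energy.}
We claim that
\begin{equation}\label{eq:lin}
\Var(\sigma\cdot z_l)\le N .
\end{equation}
Following Aronow and Lopatto \cite{AL26}, we condition on the spins. By \eqref{eq:Q} and the convexity of the $X_j$, the vector $g$ of all Gaussian variables then has a density $e^{-|g|^2/2-\Theta(g)}$ with $\Theta$ convex. For a fixed vector $v$, the Laplace transform of $v\cdot g$ is
\begin{equation*}
e^{\eps^2|v|^2/2}\int e^{-|g|^2/2-\Theta(g+\eps v)}\,dg .
\end{equation*}
The integral is log-concave in $\eps$ by Pr\'ekopa's theorem. Taking the second logarithmic derivative at $0$, the conditional variance of $v\cdot g$ is at most $|v|^2$. (This is the linear case of the Brascamp--Lieb inequality \cite{BL76}.) In particular $\sigma\cdot z_l$ has conditional variance at most $N$.

Its conditional mean does not depend on the spins. Indeed, for a diagonal sign matrix $O_1$ and an orthogonal matrix $O_2$, the map
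\begin{equation*}
(\sigma,\tau,\xi,z_j,\tilde z_j)\mapsto(O_1\sigma,O_2\tau,O_1\xi O_2^{\top},O_1z_j,O_2\tilde z_j)
\end{equation*}
preserves $\Q$ and $\sigma\cdot z_l$, and these maps act transitively on the spins. This proves \eqref{eq:lin}.

\emph{(b) One integration by parts.}
At fixed spins, the operator $\sigma\cdot\partial_{z_l}$ sends the exponent in \eqref{eq:Q} to $\frac Nk(1-\frac1k\sum_{i\ge l}Y_i)$. It sends $Y_j$ to $\mathbf 1_{l\le j}\,\sigma\cdot\nabla^2X_j\,\sigma/(kN)$. Integrating $\Q[(Y_j-x_j)\,\sigma\cdot z_l]$ by parts therefore gives
\begin{equation*}
\frac{k^2}N\Cov(Y_j,\sigma\cdot z_l)=\mathbf 1_{l\le j}\,\chi_j-\sum_{i\ge l}\Cov(Y_j,Y_i).
\end{equation*}
By \eqref{eq:lin}, the left side is at most $k^2/\sqrt N$ in absolute value. The right side vanishes for $l=k+1$. Subtracting consecutive values of $l$, we get for all $j,l\le k$
\begin{equation}\label{eq:GG}
\big|\Cov(Y_j,Y_l)-\mathbf 1_{l=j}\,\chi_j\big|\le\eta:=\frac{2k^2}{\sqrt N}.
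\end{equation}
This is an identity of Ghirlanda--Guerra type \cite{GG98}.

\emph{(c) Summing over the levels.}
By Cauchy--Schwarz and the martingale property,
\begin{equation*}
\Q[(Y_{j+1}-Y_j)^2]\le\frac1N\Q|\Q_{j+1}\sigma-\Q_j\sigma|^2=x_{j+1}-x_j .
\end{equation*}
Together with \eqref{eq:GG} for $l=j+1$, this gives
\begin{equation*}
\Var Y_j+\Var Y_{j+1}\le x_{j+1}-x_j+2\eta .
\end{equation*}
Summing over $1\le j<k$, we find $\sum_{j=1}^k\Var Y_j\le1+2k\eta$.

Under $\Q^{(j)}$, condition on the first sample. The overlap $R_\sigma$ then has mean $Y_j$ and variance $\sigma\cdot C_j\sigma/N^2$. Using $C_j\preceq k\nabla^2X_j$, and then \eqref{eq:GG} for $l=j$,
\begin{equation*}
\Var^{(j)}R_\sigma\le\Var Y_j+\chi_j\le2\Var Y_j+\eta .
\end{equation*}
Since $|R_\tau|\le1$, Cauchy--Schwarz gives
\begin{equation*}
\delta^2\le\frac1k\sum_{j=1}^k\Var^{(j)}R_\sigma\le\frac2k+5\eta,
\end{equation*}
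which is \eqref{eq:delta}.

\section{The spherical one-body functional}
We prove that $\psi_M(c)\to\psi_\Sp(c)$ for fixed $c\in\cP_k$. Write $B(b)=\cR[(h^c)^2/2b]+J(b)$. Put $b_k=b$ and $b_j=b_{j+1}-2m_j(c_{j+1}-c_j)$. The Gaussian integrals in \eqref{eq:rec} give
\begin{equation}\label{eq:CS}
B(b)=\frac{c_1}{b_1}+\sum_{j=1}^{k-1}\frac1{2m_j}\log\frac{b_{j+1}}{b_j}+J(b)
\end{equation}
if $b_1>0$, and $B(b)=\infty$ otherwise. Since $B(b)\ge\frac12(b-1-\log b_1)$, the minimum of $B$ is attained at an interior point of $\{b_1>0\}$.

\emph{The spherical integral.}
For $h\in\R^M$ write $\log\int e^{h\cdot\tau}d\tau=M\ell_M(|h|/\sqrt M)$. The function $\ell_M$ is $1$-Lipschitz and vanishes at $0$. The variable $\rho=\tau_1/\sqrt M$ has density proportional to $(1-\rho^2)^{(M-3)/2}$. By Laplace's method, locally uniformly in $r\ge0$,
\begin{equation*}
\ell_M(r)\to\ell(r)=\max_{|\rho|<1}\big\{r\rho+\tfrac12\log(1-\rho^2)\big\}.
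\end{equation*}
For $b>0$ we have $r\rho\le r^2/2b+b\rho^2/2$ and $\log(1-\rho^2)\le b(1-\rho^2)-1-\log b$. Hence
\begin{equation}\label{eq:ell}
\ell(r)\le r^2/2b+J(b),
\end{equation}
with equality if $r^2=b(b-1)$, as one sees by taking $\rho=r/b$. Let $X'=M\ell_M(|\tilde h^c|/\sqrt M)$. We must show that $\frac1M\cR[X']\to\min B$.

\emph{Upper bound.}
Fix $b>0$. Then $\ell_M(r)\le r^2/2b+J(b)+o(1)$ uniformly in $r\ge0$: use \eqref{eq:ell} for $r\le2b$, and $\ell_M(r)\le r$ for $r>2b$. Monotonicity and additivity of $\cR$ give $\limsup\frac1M\cR[X']\le B(b)$.

\emph{Lower bound.}
Let $b$ minimize $B$, and put $X''=|\tilde h^c|^2/2b$. Let $\Q_b$ be the law of the Gaussian variables tilted by $\prod_{j<k}e^{m_j(X''_{j+1}-X''_j)}$. Under $\Q_b$ the coordinates of $\tilde h^c$ are i.i.d.\ centered Gaussians, of some variance $r^2$. As in \eqref{eq:var}, $B'(b)=-r^2/2b^2+J'(b)$, so $B'(b)=0$ means $r^2=b(b-1)$. Jensen's inequality at each level of \eqref{eq:rec} gives
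\begin{equation*}
\cR[X']\ge\cR[X'']+\Q_b[X'-X''].
\end{equation*}
The first term on the right is $M(B(b)-J(b))$. By the law of large numbers, the second is $M(\ell(r)-r^2/2b)+o(M)$. This equals $MJ(b)+o(M)$ by the equality case of \eqref{eq:ell}. Hence $\liminf\frac1M\cR[X']\ge B(b)$, which completes the proof.

\end{document}
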